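\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Heat kernels of long range magnetic fields]
{Large time behavior of the heat kernel for two-dimensional magnetic fields of infinite flux}
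\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the possible decay laws of the heat kernel of a two-dimensional magnetic Schr\"odinger operator whose field behaves like $b|x|^{-\beta}$, $0<\beta<2$. No field of this size, whatever its sign, symmetry or regularity, makes the kernel decay on an open set faster than $\exp(-(c_\beta b+o(1))\,t^{1-\beta/2}(\log t)^{\beta/2})$. The constant $c_\beta$ is explicit, and it is attained by fields which are radial near infinity. This law is unstable. For almost every perturbation from a fixed ensemble of Schwartz functions, the power of $t$ drops to $(2-\beta)/(2+\beta)$, the value for the scalar operator $-\Delta+B$. More generally, for positive fields with a Lipschitz magnetic length, the typical decay is given up to small losses by an Agmon variational problem. Every exponent between the two extremes occurs.
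\end{abstract}

\maketitle

\section{Introduction}

Let $B=\rot A$ be a bounded magnetic field in the plane, and let $H_B=(i\nabla+A)^2$ be the corresponding Schr\"odinger operator in $L^2(\R^2)$. We measure the local size of its heat kernel by
\begin{equation}\label{K}
K_U(t)=\sup_{x,y\in U}|e^{-tH_B}(x,y)|=\sup_{x\in U}e^{-tH_B}(x,x),
\end{equation}
where $U$ is a non-empty bounded open set.

The behavior of $K_U(t)$ as $t\to\infty$ is understood in two opposite situations. If $B\geq B_0>0$, it decays exponentially, and the optimal bound is due to Loss and Thaller \cite{lt}, see also \cite{erd1}. If $B$ has compact support, it decays like a power. For weak radial fields of total flux $\alpha\neq0$, Kova\v r\'{\i}k \cite{kov} found the rate $t^{-1-|\alpha|}$ by comparing $H_B$ with a scalar Schr\"odinger operator. Krej\v ci\v r\'{\i}k \cite{kre} and Cazacu and Krej\v ci\v r\'{\i}k \cite{ck} showed that the flux also determines the weighted $L^2$ decay rate when there is no symmetry.

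This paper deals with the range in between, where $B$ tends to zero but its flux is infinite. The model case is
\begin{equation}\label{model}
\lim_{|x|\to\infty}|x|^\beta B(x)=b>0,\qquad 0<\beta<2 .
\end{equation}
The question is which property of the field now takes over the role of the flux.

For scalar potentials only the size matters. If $V\simeq (1+|x|)^{-\beta}$, the heat kernel of $-\Delta+V$ decays like $\exp(-c\,t^{(2-\beta)/(2+\beta)})$, see \cite{zh,cw}. Upper bounds of this type carry over to magnetic fields; see Kurata \cite{kur} for heat kernels, and Mayboroda and Poggi \cite{mp} for Green functions in higher dimensions. The scalar lower bounds, however, rest on positivity or on the Harnack inequality, and neither is available for $H_B$. To our knowledge, the true rate of decay under \eqref{model} was not known.

Our first result, Theorem \ref{main}, is a sharp lower bound for arbitrary fields. If $\limsup|x|^\beta|B(x)|\leq b$, then
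\begin{equation}\label{intro1}
K_U(t)\geq \exp\Big(-\Big(\frac{2b\,\beta^{-\beta/2}}{2-\beta}+o(1)\Big)\,t^{1-\beta/2}(\log t)^{\beta/2}\Big).
\end{equation}
Equality holds for all fields which satisfy \eqref{model} and are radial outside a compact set. For these fields the heat kernel therefore decays much faster than that of $-\Delta+B$.

The second result, Theorem \ref{typical}, says that such fields are exceptional. We construct a random Schwartz function $W_\omega$, independent of $B$, such that for every $B$ obeying \eqref{model} the field $B+W_\omega$ almost surely satisfies
\begin{equation}\label{intro2}
\exp\big(-C\,t^{\frac{2-\beta}{2+\beta}}\log^5t\big)\leq K_U(t)\leq \exp\big(-c\,t^{\frac{2-\beta}{2+\beta}}\big)
\end{equation}
for large $t$. The theorem is not restricted to power laws. It applies whenever the magnetic length $B^{-1/2}$ is comparable near infinity to a Lipschitz function. Finally, in Section \ref{sect-example} we show that the decay exponents compatible with \eqref{model} fill exactly the interval $[\frac{2-\beta}{2+\beta},\frac{2-\beta}{2}]$. Each of them is produced by a Schwartz perturbation of one fixed radial field. So, in contrast with compactly supported fields, not even the complete asymptotic expansion of $B$ at infinity determines the decay.

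The lower bounds use a Carleman estimate which depends on the field only through $|B|$, Lemma \ref{carleman}. The factorization into $\pd$ and $\bar\pd$ behind it, and the use of weights with logarithmic poles, go back to Donnelly and Fefferman \cite{df}. The main new step is the proof of Proposition \ref{core}. There we maximize a weighted amplitude of the low energy eigenfunctions over all realizations of the random field. We show that the maximum lies near the origin, because otherwise a change of one random variable would increase it. Analyticity in the random variables then takes us from one realization to most of them, an idea used by Bourgain \cite{bou} for Wegner estimates. Lower bounds on magnetic double well tunneling for most values of a parameter appear in \cite{fksw}.

Our upper bounds are Agmon estimates. Fast decay in a radial field, and its sensitivity to non-radial electric potentials, were discovered for eigenfunctions by Erd\H os \cite{erd2}. Weights depending on the angular momentum are used for related tunneling estimates in \cite{chsv}.

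\begin{remark}
The quantity $K_U(t)$ is gauge invariant, and we change the gauge locally whenever convenient. It is also unchanged when $B$ is replaced by $-B$.
\end{remark}

\section{Preliminaries}

We write $\jp{x}=(1+|x|^2)^{1/2}$, $\DD(x,r)$ for an open disc, and $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$. Functions may take values in $\C^N$. The positive constants $c,C$ may depend on the field, on $U$ and on fixed parameters, but not on $t$ or $N$, and $f\simeq g$ means $cf\leq g\leq Cf$. The time $t$ is always assumed to be large.

Throughout, $B\in L^\infty(\R^2)$ is real, and $A\in W^{1,4}_{\rm loc}$ is divergence free. We put $D=(D_1,D_2)=\nabla-iA$. The operator $H_B$ is generated by the closure of the form $Q[v]=\|Dv\|^2$ on $C_0^\infty(\R^2)$. Its heat kernel is continuous and is given by the Feynman--Kac--It\^o formula \cite{bhl}. We have the diamagnetic inequalities
\begin{equation}\label{diamag}
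|\nabla|v||\leq|Dv|,\qquad |e^{-tH_B}(x,y)|\leq e^{t\Delta}(x,y)\leq (4\pi t)^{-1},
\end{equation}
which also hold with Dirichlet boundary conditions. The operator $a=D_1+iD_2$ satisfies
\begin{equation}\label{pauli}
a^*a=H_B-B,\qquad aa^*=H_B+B,\qquad\text{and hence}\quad Q[v]\geq\int B|v|^2 .
\end{equation}
For real Lipschitz functions $\psi$ we will use the identity
\begin{equation}\label{ims}
Q[\psi v]=\re\langle\psi v,\psi H_Bv\rangle+\big\||\nabla\psi|v\big\|^2 .
\end{equation}
It implies the Caccioppoli inequality: if $|H_Bv|\leq C|v|$ on the $\sigma$-neighborhood $\Omega'$ of $\Omega$, where $\sigma\leq1$, then
\begin{equation}\label{cacc}
\|Dv\|_\Omega\leq C\sigma^{-1}\|v\|_{\Omega'} .
\end{equation}
This bounds the commutators $[H_B,\chi]v=-2\nabla\chi\cdot Dv-(\Delta\chi)v$ which appear below. If $H_Bu=Eu$ with $E\leq C$, then $-\Delta|u|\leq E|u|$ by Kato's inequality, and so
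\begin{equation}\label{sub}
|u(x)|\leq C\|u\|_{\DD(x,1)} .
\end{equation}

We reduce everything to eigenfunctions in the disc $\Lambda=\DD(0,t^2)$. Let $E_j>0$ and $u_j$ be the eigenvalues and orthonormal eigenfunctions of the Dirichlet restriction of $H_B$ to $\Lambda$. Define the vector valued function
$$
\Psi_E=(u_j)_{E_j\leq E}.
$$
Then $|H_B\Psi_E|\leq E|\Psi_E|$ pointwise. By \eqref{diamag} at time one,
\begin{equation}\label{count}
|\Psi_E(x)|^2\leq \frac{e^E}{4\pi},\qquad \#\{j:E_j\leq E\}=\|\Psi_E\|^2_\Lambda\leq \frac{e^E t^4}{4}.
\end{equation}

\begin{lemma}\label{reduce}
We have
\begin{equation}\label{low}
K_U(t)\geq |U|^{-1}\sum_j e^{-tE_j}\|u_j\|_U^2-e^{-t^2},
\end{equation}
and, for every $0<E\leq1$,
\begin{equation}\label{up}
K_U(t)\leq t^4\max_{E_j\leq E}\Big(e^{-tE_j}\sup_U|u_j|^2\Big)+e^{-(t-1)E}+e^{-t^2}.
\end{equation}
\end{lemma}

\begin{proof}
A Brownian bridge of duration $t$ based at $x\in U$ leaves $\Lambda$ with probability $O(e^{-ct^3})$. By the Feynman--Kac--It\^o formula, $e^{-tH_B}(x,x)$ thus differs from $\sum_je^{-tE_j}|u_j(x)|^2$ by at most $e^{-t^2}$. This gives \eqref{low}. For \eqref{up}, use \eqref{count} for the terms with $E_j\leq E$, and \eqref{diamag} at time one for the others.
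\end{proof}

\begin{lemma}\label{trial}
Let $|B|\leq M$ on $\DD(z,r)\subset\Lambda$, and let $\eta>0$. If $E\geq(1+\eta)(M+12r^{-2})$, then $\|\Psi_E\|^2_{\DD(z,r)}\geq\eta/(1+\eta)$.
\end{lemma}

\begin{proof}
In the transversal gauge centered at $z$ we have $|A|\leq M|x-z|/2$ on the disc. For real $v$ supported there, $Q[v]$ is therefore at most the form of $-\Delta+M^2|x-z|^2/4$. This operator has the ground state $G=e^{-M|x-z|^2/4}$, with energy $M$. Let $v$ be the normalized multiple of $\chi G$, where $\chi=1$ on $\DD(z,r/2)$, $\chi=0$ outside $\DD(z,r)$, and $|\nabla\chi|\leq2/r$. Since $G$ is radially decreasing, $Q[v]\leq M+12r^{-2}$. Chebyshev's inequality now gives
$$
\frac\eta{1+\eta}\leq\sum_{E_j\leq E}|\langle u_j,v\rangle|^2\leq\|\Psi_E\|^2_{\DD(z,r)} .\qedhere
$$
\end{proof}

\begin{lemma}\label{hardy}
Let $\rho>0$ be continuous, and let $B\geq c\rho^{-2}$ outside a compact set. Then $Q[v]\geq c_H\int\rho^{-2}|v|^2$ for some $c_H>0$.
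\end{lemma}

\begin{proof}
For a large disc $\DD$, \eqref{pauli} gives $Q[v]\geq c\int\rho^{-2}|v|^2-C\|v\|_\DD^2$. The lowest magnetic Neumann eigenvalue of $\DD$ is positive, because a non-zero solution of $Dv=0$ would force $B=0$ in $\DD$. Hence $\|v\|_\DD^2\leq CQ[v]$.
\end{proof}

Finally, suppose that $B=B(r)$ is radial on an annulus centered at the origin. There we may choose $A=r^{-1}\Phi(r)(-\sin\theta,\cos\theta)$ with $\Phi'=rB$. For $v=(2\pi)^{-1/2}\sum_{m\in\Z}v_m(r)e^{im\theta}$, the part of $Q[v]$ coming from the annulus is $\sum_mQ_m[v_m]$, where
$$
Q_m[f]=\int\big(|f'|^2+V_m|f|^2\big)\,r\,dr,\qquad V_m=\frac{(m-\Phi(r))^2}{r^2}.
$$
If $f$ vanishes on the boundary of the annulus, then \eqref{pauli} implies
\begin{equation}\label{channel}
Q_m[f]\geq\int\big(\alpha B+(1-\alpha)V_m\big)|f|^2\,r\,dr\qquad\text{for all }\alpha\in[0,1].
\end{equation}

\section{Weighted estimates}

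We begin with the Carleman estimate. In \eqref{carl1} the Laplacian of the weight only has to exceed $|B|$, and this is what produces the sharp constant in \eqref{intro1}.

\begin{lemma}\label{carleman}
Let $\varphi$ be smooth and real on an open set $\Omega$, and suppose that $\mu:=\Delta\varphi-|B|\geq0$ there. Then every $v\in H^2$ with compact support in $\Omega$ satisfies
\begin{align}
\|e^\varphi(H_B-B)v\|^2&\geq\int\Big(2\mu|\nabla\varphi|^2-4|(\pd_1+i\pd_2)^2\varphi|^2\Big)e^{2\varphi}|v|^2,\label{carl1}\\
\|e^\varphi(H_B-B)v\|&\geq2\,(\inf_\Omega\mu)\,\|e^\varphi v\|.\label{carl2}
\end{align}
\end{lemma}

\begin{proof}
Put $p=(\pd_1+i\pd_2)\varphi$, $w=e^\varphi v$ and $g_\pm=(a\pm p)w\in H^1$. By \eqref{pauli} we have $e^\varphi(H_B-B)v=(a+p)^*g_-$. Computing commutators, we find for all compactly supported $g\in H^1$ that
\begin{align*}
\|(a+p)^*g\|^2&=\|(a+p)g\|^2+2\int(\Delta\varphi+B)|g|^2,\\
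\|(a-p)g\|^2&=\|(a-p)^*g\|^2+2\int(\Delta\varphi-B)|g|^2 .
\end{align*}
The first identity for $g_-$ and the second for $w$ give \eqref{carl2}.

Next, $(a-p)g_+=(a+p)g_-+2p'w$, where $p'=(\pd_1+i\pd_2)p$. The second identity for $g_+$ therefore yields $\|(a+p)g_-\|^2\geq\int\mu|g_+|^2-4\|p'w\|^2$. Hence
$$
\|(a+p)^*g_-\|^2\geq\int\mu\,(|g_+|^2+|g_-|^2)-4\|p'w\|^2 .
$$
Since $|g_+|^2+|g_-|^2\geq\frac12|g_+-g_-|^2=2|\nabla\varphi|^2|w|^2$, this proves \eqref{carl1}.
\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma}\label{radial}
Let $B$ satisfy \eqref{model} and be radial outside a compact set. Let $0<\eta<1/5$. There are $R_0$ and $C$ such that, if $R\geq R_0$ and $E_j\leq bR^{-\beta}$, then
$$
\sup_U|u_j|^2\leq C\exp\Big(-2(1-3\eta)\frac{bR^{2-\beta}}{2-\beta}\log R\Big).
$$
\end{lemma}

\begin{proof}
Write $u=u_j$, $E=E_j$, $N=bR^{2-\beta}/(2-\beta)$ and $T=(1-3\eta)N\log R$. Note that $\Phi(r)=(1+o(1))br^{2-\beta}/(2-\beta)$ as $r\to\infty$. Fix $0<\kappa\leq\eta$ with $(1-\kappa)^2(1-\eta/4)^{-\beta}>1$.

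Let $r_1$ be large, and let $\chi$ be a radial cut-off which vanishes for $r\leq r_1/2$ and equals $1$ for $r\geq r_1$. For a suitable choice of $\chi$, the IMS formula gives $Q[v]\geq Q[\chi v]-Cr_1^{-2}\|v\|^2_{\DD(0,r_1)}$. We apply this and \eqref{channel} to $(1-\kappa)Q$, and Lemma \ref{hardy} to $\kappa Q$. As $\beta<2$, the error term is absorbed once $r_1$ is large enough. So for any choice of $\alpha_m\in[0,1]$,
\begin{equation}\label{split}
Q[v]\geq c\|v\|^2_{\DD(0,r_1)}+\sum_m\int_{r_1}^\infty P_m|v_m|^2r\,dr,\qquad P_m=(1-\kappa)\big(\alpha_mB+(1-\alpha_m)V_m\big).
\end{equation}
We fix $r_1$ so that, in addition, $B\geq br^{-\beta}/2$ for $r\geq r_1/2$ and $\DD(0,r_1-1)\supset U$. Now choose
$$
\begin{array}{lll}
\alpha_m=0,&k_m=(1-\kappa)\sqrt{V_m}&\text{if }m\geq(1-\eta)N,\\[2pt]
\alpha_m=1-\kappa,\quad&k_m=\frac\kappa2\sqrt{V_m}&\text{if }m<(1-\eta)N,
\end{array}
$$
and put $g_m(r)=\min\{T,\int_{r_1}^rk_m\}$ for $r\geq r_1$. We claim that for large $R$
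\begin{equation}\label{claim}
P_m-k_m^2\geq E\qquad\text{wherever }g_m<T .
\end{equation}

Let $m\geq(1-\eta)N$. For $r_1\leq r\leq R^{1-\eta}$ we have $\sqrt{V_m}\geq(1-\eta-o(1))N/r$. Since $(1-\eta)^3>1-3\eta$, the function $g_m$ reaches $T$ within this interval. On the interval, $P_m-k_m^2=\kappa(1-\kappa)V_m\geq cR^{2-2\beta}\geq E$.

Let $m<(1-\eta)N$. Then $P_m-k_m^2\geq(1-\kappa)^2B+cV_m$. For $r\leq(1-\eta/4)R$ the first term is at least $E$, by the choice of $\kappa$. For
$$
(1-\eta/4)R\leq r\leq R':=R(\log R)^{2/(2-\beta)}
$$
we have $\Phi(r)-m\geq cr^{2-\beta}$, so the second term is at least $cr^{2-2\beta}\geq E$. Moreover $\int_{r_1}^{R'}k_m\geq cR^{2-\beta}\log^2R\geq T$. This proves \eqref{claim}.

Define $v=u$ on $\DD(0,r_1)$ and $v_m=e^{-g_m}u_m$ outside this disc. We test the eigenvalue equation with the function defined in the same way with $2g_m$ in place of $g_m$. Both functions lie in the form domain, because $|g_m'|^2\leq V_m$. We obtain $Q[v]-\sum_m\|g_m'v_m\|^2=E\|v\|^2$. By \eqref{split} and \eqref{claim}, it follows that $(c-E)\|u\|^2_{\DD(0,r_1)}\leq Ee^{-2T}$. It remains to apply \eqref{sub}.
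\end{proof}

\section{Large time asymptotic: the fastest possible decay}

For $0<\beta<2$ we put
$$
c_\beta=\frac{2\beta^{-\beta/2}}{2-\beta},\qquad G_\beta(t)=t^{1-\beta/2}(\log t)^{\beta/2}.
$$

\begin{theorem}\label{main}
Let $0<\beta<2$, $b>0$ and $B\in L^\infty(\R^2)$. Let $U$ be any non-empty bounded open set.
\begin{itemize}
\item[(i)] If $\limsup_{|x|\to\infty}|x|^\beta|B(x)|\leq b$, then
$$
\liminf_{t\to\infty}\frac{\log K_U(t)}{G_\beta(t)}\geq-c_\beta\, b .
$$
\item[(ii)] If $B$ satisfies \eqref{model} and is radial outside a compact set, then
$$
\lim_{t\to\infty}\frac{\log K_U(t)}{G_\beta(t)}=-c_\beta\, b .
$$
\end{itemize}
\end{theorem}

\begin{remark}
The supremum over $U$ cannot be replaced by the value at an arbitrary point. For $B=b\jp{x}^{-\beta}$ only the mode $m=0$ contributes at the origin. Hence $e^{-tH_B}(0,0)$ equals the heat kernel of $-\Delta+\Phi^2/r^2$ at the origin, which decays exponentially if $\beta\leq1$.
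\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Both parts rest on the elementary formula
\begin{equation}\label{opt}
\min_{R>0}\Big(tR^{-\beta}+\frac{R^{2-\beta}}{2-\beta}\log t\Big)=c_\beta G_\beta(t),
\end{equation}
in which the minimum is attained at $R=(\beta t/\log t)^{1/2}$.

(i) Take this value of $R$ and fix $0<\eta<1/4$. After a translation we may assume that $\DD(0,3\sigma)\subset U$ for some $\sigma\leq1$. Let
$$
E=(1+2\eta)(b+\eta)(1-\eta)^{-\beta}R^{-\beta},\qquad\Psi=\Psi_E .
$$
Lemma \ref{trial}, applied to a disc of radius $\eta R$ centered on the circle $|x|=R$, gives
\begin{equation}\label{mass}
\|\Psi\|_{\{2\sigma<|x|<(1+\eta)R\}}\geq c .
\end{equation}
Since $B$ is bounded and $\beta<2$, there is a smooth positive function $\B(r)$, equal to $(b+2\eta)r^{-\beta}$ for large $r$, such that
$$
\mu:=\B-|B|\geq\max\{c\,\B,\,32r^{-2}\}\qquad\text{for }r=|x|\geq\sigma .
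$$
Define
$$
F(r)=\int_\sigma^r\B(s)s\,ds,\qquad\tau=F((1+4\eta)R),\qquad\varphi(r)=-\int_\sigma^r\frac{\tau-F(s)}s\,ds .
$$
On $\Omega=\{\sigma<r<(1+3\eta)R\}$ the weight $\varphi$ is negative and decreasing, and
$$
\Delta\varphi=\B,\qquad c\tau/r\leq|\nabla\varphi|\leq\tau/r,\qquad r^2\B\leq C\tau .
$$
Also $|(\pd_1+i\pd_2)^2\varphi|=|\varphi''-\varphi'/r|\leq\B+2|\nabla\varphi|/r$. Since $\tau\to\infty$, the bracket in \eqref{carl1} is therefore at least $\mu|\nabla\varphi|^2-8\B^2\geq c\tau\B^2$. On the other hand, $|(H_B-B)\Psi|\leq(E+|B|)|\Psi|\leq C\B|\Psi|$ on $\Omega$.

Apply \eqref{carl1} to $\chi\Psi$, where $\chi\in C_0^\infty(\Omega)$ equals $1$ for $2\sigma\leq r\leq(1+2\eta)R$ and has uniformly bounded derivatives. The term $\chi(H_B-B)\Psi$ is absorbed for large $\tau$. Estimating the commutator by \eqref{cacc} and \eqref{count}, we get
$$
\|\B e^\varphi\chi\Psi\|\leq C\|\Psi\|_U+Ct^2e^{\varphi((1+2\eta)R)} .
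$$
By \eqref{mass} the left side is at least $cR^{-\beta}e^{\varphi((1+\eta)R)}$. The last term is negligible, because $\varphi((1+\eta)R)-\varphi((1+2\eta)R)\geq c\tau\gg\log t$. Since $\varphi((1+\eta)R)\geq-\tau\log(2R/\sigma)$, we conclude that
$$
\|\Psi\|_U^2\geq\exp\big(-(1+o(1))\,\tau\log t\big).
$$
By \eqref{low} and \eqref{opt},
$$
-\log K_U(t)\leq(1+o(1))(tE+\tau\log t)=(1+O(\eta)+o(1))\,b\,c_\beta G_\beta(t).
$$
Letting $\eta\to0$ proves (i).

(ii) Let $0<\eta<1/5$, and use \eqref{up} with $E=b\,t^{-\beta(1/2-\eta)}$. Its last two terms are negligible. If $E_j\leq E$, write $E_j=bR^{-\beta}$, so that $2\log R\geq(1-2\eta)\log t$. Lemma \ref{radial} and \eqref{opt} give
$$
e^{-tE_j}\sup_U|u_j|^2\leq C\exp\big(-(1-5\eta)\,b\,c_\beta G_\beta(t)\big).
$$
Together with (i), this proves (ii).
\end{proof}

\section{Heat kernel estimates for typical fields}

In this section the field need not follow a power law.

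\begin{assumption}\label{ass}
There is a Lipschitz function $\rho:\R^2\to[1,\infty)$ such that $|B|\leq C\rho^{-2}$.
\end{assumption}

Let $d_\rho(y)$ be the distance from $0$ to $y$ in the metric $\rho^{-1}|dx|$, and set
\begin{equation}\label{S}
S(t)=\inf_{y\in\R^2}\big(d_\rho(y)+t\,\rho(y)^{-2}\big).
\end{equation}
Then $S(t)\leq t$. For $\rho=\jp{x}^{\beta/2}$ with $0<\beta<2$ we have $S(t)\simeq t^{(2-\beta)/(2+\beta)}$.

We now define the random perturbation. Fix a maximal family of pairwise disjoint discs $\DD(x_k,\sigma_k)$ with $\sigma_k=\jp{x_k}^{-2}$. At most $C\jp{r}^6$ of them meet $\DD(0,r)$. By maximality, every $x$ with $|x|$ large lies within distance $3\jp{x}^{-2}$ of some $x_k$. Fix a smooth, real, divergence free vector field $X\neq0$ supported in the unit disc. Let $\omega_k$ be independent and uniformly distributed in $[-1,1]$. For $0\leq\delta<2$ put
\begin{equation}\label{random}
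W^\delta_\omega=\rot\sum_k\omega_k\,\lambda_k\,X\Big(\frac{x-x_k}{\sigma_k}\Big),\qquad\lambda_k=\exp\big(-\jp{x_k}^\delta\log^2\jp{x_k}\big).
\end{equation}
This is a Schwartz function, and $|W^\delta_\omega|\leq C_n\jp{x}^{-n}e^{-|x|^\delta}$ for all $n$, uniformly in $\omega$. We write $W_\omega=W_\omega^0$.

\begin{theorem}\label{typical}
Let $B$ satisfy Assumption \ref{ass}, and let $K_U$ correspond to the field $B+W_\omega$.
\begin{itemize}
\item[(i)] For almost every $\omega$ the following holds. For every non-empty bounded open set $U$ and every $\eps>0$ there is $C$ such that, for all large $t$,
$$
K_U(t)\geq\exp\big(-C(S(t)+t^\eps)\log^5t\big).
$$
\item[(ii)] If $B\geq c\rho^{-2}$ outside a compact set, then $K_U(t)\leq Ce^{-cS(t)}$ for every $\omega$ and all large $t$.
\end{itemize}
In particular, \eqref{intro2} holds almost surely if $B\simeq|x|^{-\beta}$ for large $|x|$, with $0<\beta<2$.
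\end{theorem}

\begin{remark}
Part (i) needs no sign condition on $B$. We do not claim that its logarithmic factor is optimal. Part (ii) is a standard Agmon estimate, which we include in order to show that (i) is sharp.
\end{remark}

The lower bound is a consequence of the next proposition. The case $\delta>0$ will be used in Section \ref{sect-example}.

\begin{proposition}\label{core}
Let $B$ satisfy Assumption \ref{ass}, let $0\leq\delta<2$, and suppose that $\rho\jp{x}^{\delta/2}$ is Lipschitz. For each large $t$, let $\Gamma_t$ be a curve from $0$ to a point $y=y_t$ such that
$$
\rho\leq\rho(y)\leq\sqrt t\quad\text{on }\Gamma_t,\qquad L_t:=\int_{\Gamma_t}\jp{x}^{\delta/2}\rho^{-1}|dx|\leq2t .
$$
Fix $U$ and $0<\eps<1$. Then for large $t$, with probability at least $1-t^{-2}$, the field $B+W^\delta_\omega$ satisfies
$$
K_U(t)\geq\exp\big(-C(L_t+t^\eps)\log^5t-Ct\rho(y)^{-2}\big).
$$
\end{proposition}

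\begin{proof}
Call $k$ \emph{outer} if $|x_k|\geq t^{\eps/2}$ and $\DD(x_k,\sigma_k)$ meets $\Lambda$. The number $n$ of outer indices is at most $Ct^{12}$. For these indices $\lambda_k\leq e^{-c\log^2t}$, which is smaller than any power of $t$.

By Fubini's theorem we may freeze all other variables. From now on $\omega\in[-1,1]^n$ denotes the vector of outer variables, and $H_\omega$ is the corresponding Dirichlet operator in $\Lambda$. Since $\rho\leq C\jp{x}$, all the fields involved are bounded by $C\rho^{-2}$. The constants below are therefore independent of the frozen variables.

\smallskip
\emph{Step 1: an extremal problem.} Put
$$
\ell(x)=c_1\min\{\rho(x),\rho(y)\}\jp{x}^{\delta/2}.
$$
The function $\rho\jp{x}^{\delta/2}$ is Lipschitz, and hence $O(\jp{x})$. So we can fix $c_1\in(0,1]$, independent of $t$, such that $|\nabla\ell|\leq1/100$ and $c_1\leq\ell\leq\jp{x}/100$. Let $g(x)$ be $\log^4t$ times the distance from $0$ to $x$ in the metric $\jp{x}^\delta\ell^{-1}|dx|$.

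If $|y|\geq1$, then $\Gamma_t$ starts outside $\DD(y,\ell(y))$. Hence $\jp{y}^\delta\leq C(L_t+1)$, and
\begin{equation}\label{gy}
g\leq C(L_t+1)\log^4t\qquad\text{on }\DD(y,\ell(y)).
\end{equation}
We have $|y|\leq\rho(y)L_t\leq2t^{3/2}$. Lemma \ref{trial}, applied for $\omega=0$ to $\DD(y,c_1\rho(y))$, provides $C_1\geq1$ with
\begin{equation}\label{start}
\|\Psi_{C_1\rho(y)^{-2}}\|^2_{\DD(y,\ell(y))}\geq1/2 .
\end{equation}
By \eqref{count}, the interval $[C_1\rho(y)^{-2},2C_1\rho(y)^{-2}]$ contains a point $E_*$ whose distance from the spectrum for $\omega=0$ is at least $ct^{-5}$. By the min-max principle, the square roots of the eigenvalues move by at most $C\max_k\lambda_k$ as $\omega$ varies, the maximum being over outer $k$. Hence
\begin{equation}\label{gap}
\operatorname{dist}(E_*,\operatorname{spec}H_\omega)\geq t^{-6}\qquad\text{for all }\omega\in[-1,1]^n .
\end{equation}

Call a function \emph{admissible} if it is a normalized eigenfunction of some $H_\omega$ with eigenvalue below $E_*$. Admissible functions are uniformly bounded, by \eqref{count}. Define
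$$
\M=\sup\{e^{-g(x)}|u(x)|:\ x\in\Lambda,\ u\text{ admissible}\}.
$$
From \eqref{count}, \eqref{gy} and \eqref{start} we get
\begin{equation}\label{Mlow}
\M\geq\exp\big(-C(L_t+1)\log^4t\big).
\end{equation}
Choose an admissible $u$, with $H_\omega u=Eu$, and a point $x_0$ such that $s:=|u(x_0)|\geq\frac12\M e^{g(x_0)}$. Then
\begin{equation}\label{extremal}
|\tilde u(x)|\leq2s\,e^{g(x)-g(x_0)}\qquad\text{for all admissible }\tilde u\text{ and all }x\in\Lambda .
\end{equation}
Since $s\leq C$ and $g(x)\geq t^{-1/2}|x|\log^4t$, inequality \eqref{Mlow} shows that $|x_0|\leq Ct^{3/2}$. In particular $\DD(x_0,10\ell(x_0))\subset\Lambda$. We claim that in fact
\begin{equation}\label{near}
|x_0|\leq2t^{\eps/2}.
\end{equation}
Suppose that this fails. In Steps 2 and 3 we derive a contradiction, writing $r=\jp{x_0}$ and $\ell=\ell(x_0)$.

\smallskip
\emph{Step 2: changing one variable.} On $\DD(x_0,1/r)$ we have $|\nabla g|\leq Cr^{\delta/2}\log^4t\leq r$, so $|u|\leq6s$ there by \eqref{extremal}. Choose a divergence free gauge with $|A|\leq C$ on $\DD(x_0,1)$. Interior elliptic estimates at scale $1/r$ give $|\nabla u|+|Du|\leq Crs$ on $\DD(x_0,1/(2r))$.

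Pick $k$ with $|x_k-x_0|\leq3r^{-2}$, and write $\sigma=\sigma_k$ and $\lambda=\lambda_k$. The index $k$ is outer, $\sigma\simeq r^{-2}$, and $\lambda\geq\exp(-Cr^\delta\log^2t)$. Moreover,
$$
s/2\leq|u|\leq2s,\qquad|Du|\leq Crs\qquad\text{on }\DD(x_k,5\sigma).
$$
Let $H'$ be the operator obtained by replacing $\omega_k$ with $\omega_k+h$. With $X_k=X((x-x_k)/\sigma)$ we have
$$
(H'-E)u=f,\qquad f:=2ih\lambda\,X_k\cdot Du+h^2\lambda^2|X_k|^2u .
$$
The function $q(h)=\langle u,f\rangle$ is a quadratic polynomial which vanishes at $0$ and has leading coefficient at least $c\lambda^2\sigma^2s^2$. Choose $\iota=\pm1$ with $\omega_k+\iota\in[-1,1]$. Then $q(\iota)-2q(\iota/2)\geq c\lambda^2\sigma^2s^2$. We can therefore fix $h\in\{\iota,\iota/2\}$ so that
\begin{equation}\label{source}
|\langle u,f\rangle|\geq c\lambda^2\sigma^2s^2,\qquad\|f\|\leq C\lambda\sigma rs .
\end{equation}

Let $\Psi'$ be the vector of orthonormal eigenfunctions of $H'$ with eigenvalues below $E_*$, and let $P'$ be the projection onto their span. Put
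$$
w=(1-P')u,\qquad Y=(w,\,s\Psi').
$$
Then $(H'-E)w=f-P'f$. By \eqref{gap} we have $\|w\|\leq t^6\|f\|\leq s$, and hence $\|Y\|_\Lambda\leq Ct^2s$.

Let $M=r^\delta\ell^{-2}$, so that $t^{-1}\leq M\leq C$. On $\DD(x_0,10\ell)$ both $E_*$ and the field of $H'$ are bounded by $CM$. Also $|P'f|\leq\|f\||\Psi'|\leq Ms|\Psi'|$. Thus
\begin{equation}\label{ineq}
|H'Y|\leq CM|Y|+|f|\qquad\text{on }\DD(x_0,10\ell).
\end{equation}

We show that $Y$ is not too small on the annulus $\A=\{4\sigma<|x-x_k|<5\sigma\}$. Let $\zeta\in C_0^\infty(\DD(x_k,5\sigma))$ be a cut-off at scale $\sigma$ which equals $1$ on $\DD(x_k,4\sigma)$. By \eqref{diamag}, the Dirichlet form of $H'$ on $\DD(x_k,5\sigma)$ is at least $c\sigma^{-2}$. So \eqref{ims} and \eqref{ineq} give
$$
\|\zeta Y\|\leq C\|Y\|_\A+C\sigma^2\|f\|,\qquad\|\zeta\Psi'\|\leq C\|\Psi'\|_\A .
$$
Pairing the equation for $w$ with $\zeta u$, we find
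$$
\langle u,f\rangle=\langle f,w\rangle+\langle[H',\zeta]u,w\rangle+\langle\zeta u,P'f\rangle .
$$
Here $f$ is supported where $\zeta=1$, the commutator is supported in $\overline\A$, and $\|[H',\zeta]u\|\leq Cs/\sigma$. Therefore
$$
|\langle u,f\rangle|\leq C\sigma^2\|f\|^2+Cs\sigma^{-1}\|Y\|_\A .
$$
Since $\sigma r\simeq1/r$ is small, \eqref{source} shows that the first term on the right can be absorbed. We obtain
\begin{equation}\label{Ylow}
\|Y\|_\A\geq c\lambda^2\sigma^3s\geq s\exp(-Cr^\delta\log^2t).
\end{equation}

\smallskip
\emph{Step 3: propagation towards the origin.} Let $x_1$ be a point with $|x_1-x_0|=\ell$ on a shortest path from $x_0$ to $0$ for the metric defining $g$. On $\DD(x_0,2\ell)$ the density of this metric differs from $r^\delta/\ell$ by less than ten percent. Hence
\begin{equation}\label{drop}
g\leq g(x_0)-\tfrac12r^\delta\log^4t\qquad\text{on }\DD_1:=\DD(x_1,\ell/4).
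\end{equation}
Let $\nu=\log(6\ell/\sigma)\leq C\log t$, and consider
$$
\psi(x)=\log\frac{|x-x_k|}\sigma-\nu\log\frac{|x-x_1|}\ell ,
$$
which is harmonic away from $x_k$ and $x_1$. Consider also the three annuli
\begin{gather*}
\A_1=\{3\sigma/2\leq|x-x_k|\leq2\sigma\},\qquad\A_2=\{4\ell\leq|x-x_0|\leq5\ell\},\\
\A_3=\{\ell/16\leq|x-x_1|\leq\ell/8\}.
\end{gather*}
Let $\chi$ be a cut-off which vanishes on the discs enclosed by $\A_1$ and $\A_3$ and outside $\DD(x_0,5\ell)$, and which equals $1$ in the region between the three annuli. Then $\chi=1$ on $\A$, and $f=0$ on the $\sigma/2$-neighborhood of the support of $\chi$.

On $\DD(x_k,5\sigma)$ the second term of $\psi$ is $O(\nu r^{-2})=o(1)$. On $\A_2$ we have $\psi\leq\nu-\nu\log3<0$. Consequently
$$
\psi\geq1.3\ \text{ on }\A,\qquad\psi\leq0.8\ \text{ on }\A_1\cup\A_2,\qquad\psi\leq C\log t\ \text{ on }\A_3 .
$$
Apply \eqref{carl2} for $H'$ to $\chi Y$, with the weight $\varphi=\tau\psi+C_2M|x-x_0|^2$. Here $\Delta\varphi=4C_2M$, and we fix $C_2$ so large that the terms $CM|\chi Y|$ coming from \eqref{ineq} and from the field are absorbed. The quadratic part of $\varphi$ lies between $0$ and $Cr^\delta$ on the support of $\chi$. Using \eqref{cacc} for the commutator, we get for every $\tau>0$
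$$
e^{1.3\tau}\|Y\|_\A\leq t^Ce^{Cr^\delta}\Big(e^{0.8\tau}\|Y\|_\Lambda+e^{C\tau\log t}\|Y\|_{\DD_1}\Big).
$$
Take $\tau=C_3r^\delta\log^2t$ with $C_3$ large. By \eqref{Ylow} and the bound $\|Y\|_\Lambda\leq Ct^2s$, the first term on the right is absorbed. Hence
$$
\|Y\|_{\DD_1}\geq s\exp(-Cr^\delta\log^3t).
$$
On the other hand $|P'u|\leq|\Psi'|$, so $|Y|\leq|u|+C|\Psi'|$. The function $u$ and all components of $\Psi'$ are admissible. By \eqref{count}, \eqref{extremal} and \eqref{drop},
$$
\|Y\|_{\DD_1}\leq t^Cs\exp(-\tfrac12r^\delta\log^4t).
$$
For large $t$ the last two bounds contradict each other. This proves \eqref{near}.

\smallskip
\emph{Step 4: from $x_0$ to $U$.} Let $\DD(z,3\sigma_0)\subset U$ and $R=3t^{\eps/2}$. By \eqref{near} and \eqref{sub} we have $\|u\|_{\DD(z,R)}\geq cs\geq c\M$. Use \eqref{carl2} with the weight $\varphi=-\tau\log(|x-z|/R)+C|x-z|^2$, and with a cut-off which is supported in $\sigma_0<|x-z|<3R$ and equals $1$ for $2\sigma_0\leq|x-z|\leq2R$. This gives
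$$
\|u\|_{\DD(z,R)}\leq e^{CR^2}\big((R/\sigma_0)^\tau\|u\|_U+2^{-\tau}\big).
$$
Taking $\tau=C(L_t+t^\eps)\log^4t$ with $C$ large and using \eqref{Mlow}, we arrive at
\begin{equation}\label{one}
e^{-tE}\|u\|_U^2\geq e^{-T},\qquad T:=C(L_t+t^\eps)\log^5t+2C_1t\rho(y)^{-2}.
\end{equation}

\smallskip
\emph{Step 5: from one realization to most of them.} Put $v=1_Uu/\|u\|_U$ and
$$
F(\xi)=\langle v,e^{-tH_\xi}v\rangle\geq0,\qquad\xi\in[-1,1]^n .
$$
By \eqref{one}, $\max F\geq e^{-T}$. Let $d=\lceil T/\log t\rceil$, so that $\max F\geq t^{-d}$.

The form of $H_\xi$ is a polynomial in $\xi$, and it is closed and sectorial for all $\xi\in\C^n$. Thus $F$ extends to an entire function. For $\xi\in[-1,1]^n$ and $z\in\C$, the real part of the form of $H_{z\xi}$ is at least $-C|{\rm Im}\,z|^2\max_k\lambda_k^2$, with the maximum over outer $k$. Hence $|F(z\xi)|\leq2$ for $|z|\leq t^{16}$. By Cauchy's estimates in $z$, the Taylor polynomial $\mathcal P$ of $F$ of degree $d$ satisfies
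$$
|F-\mathcal P|\leq4t^{-16(d+1)}\qquad\text{on }[-1,1]^n .
$$
In particular $\max|\mathcal P|\geq\frac12t^{-d}$. By Theorem \ref{remez}, outside a set of probability at most $t^{-2}$ we have
$$
|\mathcal P|\geq\tfrac14t^{-d}(4nt^2)^{-d}\geq\tfrac14t^{-16d},
$$
and therefore $F\geq\frac18t^{-16d}\geq e^{-CT}$. Finally, $F(\xi)$ is at most the sum $\sum_je^{-tE_j}\|u_j\|_U^2$ formed for $H_\xi$, and $T=o(t^2)$. The assertion now follows from \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
(i) Choose a point $y'$ and a curve from $0$ to $y'$ such that the length of the curve in the metric $\rho^{-1}|dx|$, plus $t\rho(y')^{-2}$, is at most $2S(t)$. Stop the curve at the first point $y$ where $\rho\geq\min\{\rho(y'),\sqrt t\}$. Then Proposition \ref{core} applies with $\delta=0$, $L_t\leq2S(t)$ and $t\rho(y)^{-2}\leq2S(t)+1$.

By the Borel--Cantelli lemma, the bound holds almost surely for all large integers $t$. It extends to all large $t$, because $K_U$ is non-increasing and $S(t+1)\leq2S(t)$. It suffices to consider countably many discs $U$ and values of $\eps$.

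(ii) Since $\rho\leq C\jp{x}$, Lemma \ref{hardy} applies to $B+W_\omega$. Let $E_j\leq1$. By that lemma the set $\Omega=\{c_H\rho^{-2}\leq4E_j\}$ is not empty. Put
$$
d_*=\inf_\Omega d_\rho,\qquad\eta=\tfrac12\sqrt{c_H},\qquad\psi=\exp(-\eta\min\{d_\rho,d_*\}).
$$
Identity \eqref{ims} gives
$$
\frac{c_H}2\int\rho^{-2}\psi^2|u_j|^2\leq E_j\|\psi u_j\|_\Omega^2\leq e^{-2\eta d_*}.
$$
By \eqref{sub}, $\sup_U|u_j|^2\leq Ce^{-2\eta d_*}$. The definition of $\Omega$ implies $tE_j+2\eta d_*\geq cS(t)$. So \eqref{up} with $E=1$ yields $K_U(t)\leq Ct^4e^{-cS(t)}$. The factor $t^4$ is removed by interpolating with the bound $K_U(t)\leq1/(4\pi t)$.
\end{proof}

\section{Example: almost radial fields}\label{sect-example}

Theorems \ref{main} and \ref{typical} give two different exponents. We now show how one passes into the other as the non-radial part of the field becomes smaller.

\begin{theorem}\label{inter}
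Let $0<\beta<2$, and let $B_0$ be bounded and radial, with $B_0\simeq|x|^{-\beta}$ for large $|x|$. Let $0<\delta<2-\beta$, and put
$$
\gamma=\frac{2-\beta+\delta}{2+\beta+\delta}.
$$
\begin{itemize}
\item[(i)] If $|B-B_0|\leq Ce^{-|x|^\delta}$, then $K_U(t)\leq\exp(-ct^\gamma)$ for large $t$.
\item[(ii)] For $B=B_0+W^\delta_\omega$, almost surely $K_U(t)\geq\exp(-Ct^\gamma\log^5t)$ for every $U$ and all large $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $R=t^{2/(2+\beta+\delta)}$, so that $tR^{-\beta}=R^{1+(\delta-\beta)/2}=t^\gamma$. For (ii), apply Proposition \ref{core} with $\rho=\jp{x}^{\beta/2}$, $\eps=\gamma$ and a radial segment of length $R$, and use the Borel--Cantelli lemma as before.

For (i), let $E=c_0R^{-\beta}$. We take $c_0$ so small that $B_0\geq4E$ on $\A=\{R/2<|x|<R\}$ and $c_H\jp{x}^{-\beta}\geq2E$ on $\DD(0,R)$. By \eqref{up}, it suffices to show that every eigenfunction $u=u_j$ with $E_j\leq E$ satisfies $\sup_U|u|\leq e^{-ct^\gamma}$.

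On $\A$ choose the gauge $A=A_0+A_1$, where $A_1$ is the Biot--Savart potential of $(B-B_0)1_\A$, and $A_0=r^{-1}\Phi(r)(-\sin\theta,\cos\theta)$ with $\Phi'=rB_0$. The additive constant in $\Phi$ is fixed by the circulation of $A$. Then $A_1$ is divergence free, $|A_1|\leq e^{-cR^\delta}$, and on $\A$
$$
\big((i\nabla+A_0)^2-E_j\big)u=f,\qquad f:=-2iA_1\cdot Du+|A_1|^2u .
$$
Let $\ell=R^{(\beta+\delta)/2}$, so that $1\leq\ell=o(R)$. For an interval $J$, let $J_s$ be its $s$-neighborhood, and let $\|\cdot\|_J$ be the $L^2$ norm over $\{|x|\in J\}$. We claim that
\begin{equation}\label{iter}
\|u\|_J\leq e^{-cR^\delta}\|u\|_{J_{3\ell}}\qquad\text{whenever }J_{3\ell}\subset(R/2,R).
\end{equation}

Since $\Phi'\geq cR^{1-\beta}$, the integral of $\sqrt{V_m}$ over any subinterval of $(R/2,R)$ of length $\ell$ is at least $2T:=cR^{-\beta}\ell^2=cR^\delta$, uniformly in $m$. Let $g_m(r)$ be the minimum of $T$ and the integral of $\frac12\sqrt{V_m}$ over the interval between $J$ and $r$. Then $g_m=0$ on $J$ and $g_m=T$ outside $J_\ell$. Put $\psi_m=\chi e^{-g_m}$, where $0\leq\chi\leq1$, $\chi=1$ on $J_\ell$, $\chi=0$ outside $J_{2\ell}$, and $|\chi'|\leq1$. Identity \eqref{ims}, together with \eqref{channel} for $\alpha=1/2$, gives
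$$
E\|\psi_mu_m\|^2\leq\|\psi_mu_m\|\,\|f_m\|_{J_{2\ell}}+e^{-2T}\|u_m\|^2_{J_{2\ell}} .
$$
Summing over $m$, we get $\|u\|_J\leq CR^\beta(\|f\|_{J_{2\ell}}+e^{-T}\|u\|_{J_{2\ell}})$. In view of \eqref{cacc}, this proves \eqref{iter}.

Start from $J=[3R/4,3R/4+1]$ and apply \eqref{iter} $\lfloor R/(20\ell)\rfloor$ times. This yields
$$
\|u\|_J\leq\exp(-cR^{1+\delta}/\ell)=e^{-ct^\gamma}.
$$
Finally, let $\psi$ be a cut-off which equals $1$ on $\DD(0,3R/4)$ and vanishes outside $\DD(0,3R/4+1)$. By \eqref{ims} and Lemma \ref{hardy} we have $\int\jp{x}^{-\beta}|\psi u|^2\leq C\|u\|_J^2$. Now \eqref{sub} completes the proof.
\end{proof}

\begin{corollary}
Let $0<\beta<2$ and $b>0$. If a bounded field $B$ satisfies \eqref{model}, then all limit points of
\begin{equation}\label{exponent}
\frac{\log|\log K_U(t)|}{\log t},\qquad t\to\infty,
\end{equation}
lie in the interval $\big[\frac{2-\beta}{2+\beta},\frac{2-\beta}2\big]$. Conversely, for every $\gamma$ in this interval there is a Schwartz function $W$ such that, for $B=b\jp{x}^{-\beta}+W$ and every $U$, the quantity \eqref{exponent} converges to $\gamma$.
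\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main}(i) and from Theorem \ref{typical}(ii) with $\omega=0$. The right endpoint is attained for $W=0$, by Theorem \ref{main}(ii). The left endpoint is attained for almost every $W_\omega$, by Theorem \ref{typical}. The interior points are attained for almost every $W^\delta_\omega$ with the appropriate $\delta$, by Theorem \ref{inter}.
\end{proof}

\appendix
\section{}

In Step 5 of the proof of Proposition \ref{core} we used the following form of the multivariate Remez inequality \cite{bg}.

\begin{theorem}[\bf Brudnyi--Ganzburg]\label{remez}
Let $V\subset\R^n$ be a convex body, let $\Omega\subset V$ have positive Lebesgue measure, and let $\mathcal P$ be a real polynomial of degree at most $d$. Then
$$
\sup_V|\mathcal P|\leq\Big(\frac{4n|V|}{|\Omega|}\Big)^d\sup_\Omega|\mathcal P| .
$$
\end{theorem}

\end{document}
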